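\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, xcolor, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ssm}{\smallsetminus}

\title[Simple quotientopes, deformation cones and removahedra]{Simple quotientopes, deformation cones \\ and removahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a lattice quotient of the poset of regions of any tight hyperplane arrangement has a simplicial fan as soon as all its localizations of rank three do.
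This characterizes the quotients with a regular cover graph for the weak orders of all simply-laced finite Coxeter groups and for all semidistributive acyclic reorientation lattices.
For the latter, we also determine the facets of the deformation cone of every quotientope, and the congruences that are realized by deleting facets in all weighted graphical zonotopes.
These results settle most of the problems raised by V.~Pilaud on these lattices.
Two of the statements he proposed are false: coherent congruences are not the only removahedral ones, and the Cambrian lattices of a graph may all have the same size without having isomorphic cover graphs.
\end{abstract}

\maketitle

\section*{Introduction and overview}

Fix a real central hyperplane arrangement and a base region.
The \defn{poset of regions} orders the regions by inclusion of the sets of hyperplanes separating them from the base region, so that each facet of a region is either \defn{upper} or \defn{lower}.
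The arrangement is \defn{tight} when any two upper facets of a region, and any two lower facets of a region, meet in codimension~$2$.
N.~Reading proved that this happens exactly when the poset of regions is a semidistributive lattice~\cite{Rea16}.
Simplicial arrangements are tight, and Coxeter arrangements give the weak orders.
For a lattice congruence~$\equiv$, the unions of the regions in each class are the chambers of the \defn{quotient fan}~$\Fan_\equiv$, whose dual graph is the cover graph of the quotient lattice~\cite{Rea05}.
A \defn{quotientope} is a polytope with this normal fan.
We always consider fans modulo their lineality space.

The model quotientope is the associahedron.
It is simple, its deformation cone is simplicial, and it is obtained by deleting facets of the permutahedron.
In~\cite{Pil}, V.~Pilaud constructed quotientopes for all tight graphical arrangements, and asked in a series of problems what remains of these three properties.
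This paper answers these questions.
For the first property, the answer applies to all tight arrangements.

\subsection*{Simple quotientopes}

The regions containing a face of codimension~$k$ of the arrangement form a \defn{facial interval of rank~$k$} of the poset of regions.
The next two statements are proved in Section~\ref{sec:rankThree}.

\begin{theorem}
\label{thm:rankThree}
The following assertions are equivalent for a congruence~$\equiv$ of the poset of regions of a tight arrangement:
\begin{enumerate}[(i)]
\item the cover graph of the quotient is regular,
\item the quotient fan~$\Fan_\equiv$ is simplicial,
\item for each facial interval of rank~$3$, the cover graph of its quotient by~$\equiv$ has all degrees at most~$3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{coro:simplyLaced}
Let~$W$ be a simply-laced finite Coxeter group.
The quotient of the right weak order by a congruence~$\equiv$ has a regular cover graph if and only if
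\begin{itemize}
\item $wrt \equiv wrts$ implies $wr \equiv wrs$ or $wt \equiv wts$, and
\item $wsrt \equiv wsrts$ implies $ws \equiv wsr$ or $ws \equiv wst$,
\end{itemize}
for every path~$r - s - t$ in the Coxeter graph and every~$w \in W$ with no right descent in~$\{r,s,t\}$.
In particular, the congruences with this property are closed under joins.
\end{corollary}

In type~$A$, the regular quotients were characterized by H.~Hoang and T.~M\"utze~\cite{HM}, and by L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas~\cite{DIRRT}.
The latter also showed that the quotients arising from quotient algebras are regular in all simply-laced types.

\subsection*{Ropes}

We now recall the setting of~\cite{Pil}.
Throughout, $D = (V,A)$ is a connected directed acyclic graph which is \defn{skeletal}: each induced subgraph has a forest as transitive reduction, and each directed path joining the endpoints of an arc induces a tournament.
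Such a graph is chordal.
Its \defn{acyclic reorientation lattice} is the poset of regions of the hyperplanes~$x_u = x_v$ for~$(u,v) \in A$, and this arrangement is tight.
Let~$T$ be the transitive reduction of~$D$, which is a tree, and let~$[u,v]$ be the directed path from~$u$ to~$v$ in~$T$ when it exists.

A \defn{marked path} is a directed path~$[u,v]$ with~$u \ne v$, in which each interior vertex is marked \defn{down} or \defn{up}.
It is a \defn{rope} if~$(u,v) \in A$.
Its \defn{shard} is then the set of points of the hyperplane~$x_u = x_v$ such that~$x_w \le x_u$ for all down vertices~$w$ and~$x_w \ge x_u$ for all up vertices~$w$.
The \defn{subropes} of a rope are its subpaths with the inherited marks, and an \defn{ideal} is a set of ropes closed under subropes.
By~\cite[Sects.~5.2 \& 6]{Pil}, the congruences are in bijection with the ideals.
The quotient fan~$\Fan_\I$ of an ideal~$\I$ is polytopal, and the union of its walls is the union of the shards of the ropes of~$\I$.

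An ideal is \defn{coherent} if it consists of all ropes whose down vertices lie in a given set and whose up vertices lie in another given set.
It is \defn{Cambrian} when these two sets partition~$V$.
The Cambrian ideal in which all marks are down defines the \defn{Tamari lattice} of~$D$.
We call \defn{hinge} a rope with exactly one interior vertex.
The next two statements are proved in Section~\ref{sec:simple}.

\begin{theorem}
\label{thm:simple}
The fan~$\Fan_\I$ is simplicial if and only if
\begin{enumerate}[(a)]
\item no two distinct hinges of~$\I$ share an endpoint, their interior vertex and its mark, and
\item a marked path carrying both marks belongs to~$\I$ as soon as all its proper marked subpaths do.
\end{enumerate}
\end{theorem}

A \defn{diamond} is an induced subgraph of~$D$ with $4$ vertices and $5$ arcs.
It consists of an arc~$(a,b)$ and two non-adjacent common neighbors of~$a$ and~$b$.
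It is a \defn{fork} if these two vertices both precede~$a$ or both follow~$b$, and it is \defn{straight} if one precedes~$a$ and the other follows~$b$.
There is no other case, since a vertex of~$[a,b]$ is adjacent to all other common neighbors of~$a$ and~$b$.

\begin{corollary}
\label{coro:Tamari}
The Tamari lattice of~$D$ has a regular cover graph if and only if~$D$ has no fork.
All Cambrian lattices of~$D$ have regular cover graphs if and only if~$D$ has no diamond.
\end{corollary}

This solves the four problems on regular quotients posed in~\cite[Sects.~5.2--5.4]{Pil}.

\subsection*{Deformation cones}

The \defn{deformation cone} of~$\Fan_\I$ is the cone of all polytopes whose normal fan coarsens~$\Fan_\I$, up to translations.
Such a polytope is encoded by the submodular function~$g$ sending~$U \subseteq V$ to the maximum of~$\sum_{w \in U} x_w$ on the polytope.
Its \defn{edge lengths} are the numbers
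\[
\ell_{uv}(S) := g(S \cup u) + g(S \cup v) - g(S) - g(S \cup u \cup v)
\qquad \text{for } u \ne v \text{ and } S \subseteq V \ssm \{u,v\}.
\]
For an arc~$(u,v)$, let~$\rho(u,v,S)$ be the rope on~$[u,v]$ whose up vertices are its interior vertices in~$S$.

Consider a common neighbor~$w \notin [u,v]$ of~$u$ and~$v$.
The path~$[u,v]$ extends to a path~$[w,v]$ or~$[u,w]$, which has exactly one of~$u$ and~$v$ in its interior.
Marking this vertex down (resp.~up), and all other interior vertices according to~$S$, we obtain the \defn{down} (resp.~\defn{up}) \defn{extension} of~$(u,v,S)$ towards~$w$.
If~$w$ is not a common neighbor, we agree that neither extension belongs to~$\I$.
We say that~$(u,v,S)$ is \defn{reduced} if~$\rho(u,v,S) \in \I$ and, for every~$w \notin [u,v]$,
\begin{itemize}
\item $w \notin S$ if the down extension towards~$w$ is not in~$\I$,
\item $w \in S$ if the down extension towards~$w$ is in~$\I$ but the up extension is not.
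\end{itemize}

\begin{theorem}
\label{thm:deformationCone}
For any ideal~$\I$, the deformation cone of~$\Fan_\I$ has dimension~$|\I|$, and the inequalities~$\ell_{uv}(S) \ge 0$ for the reduced triples~$(u,v,S)$ form its irredundant facet description.
This cone is simplicial if and only if~$\I$ does not contain two hinges which differ only by their mark.
\end{theorem}

This statement, proved in Section~\ref{sec:deformationCones}, answers the problem on deformation cones of~\cite[Sect.~6.2]{Pil}.
It contains the known descriptions for the Cambrian fans of type~$A$~\cite{PPPP}, for the permutree fans~\cite{APR}, and for the skeletal case of the graphical fans treated in~\cite{PPP}.
Work of V.~Pilaud and G.~Poullot on deformation cones of quotientopes is announced in~\cite{PSZ}.
We have not seen it, and it may overlap with the case where~$D$ is a tournament.

\subsection*{Removahedra}

For positive weights~$m = (m_a)_{a \in A}$, consider the zonotope~$Z_m := \sum_{(u,v) \in A} m_{(u,v)} [e_u, e_v]$.
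Let~$Z_m(\I)$ be the polyhedron obtained from its facet description by keeping only the inequalities normal to rays of~$\Fan_\I$.
We say that~$\I$ is \defn{local} if it contains all arcs of~$T$, and contains a rope as soon as it contains all the hinges among its subropes.
Coherent ideals are local.

\begin{theorem}
\label{thm:removahedra}
Assume that~$\I$ contains all arcs of~$T$.
Then~$\Fan_\I$ is the normal fan of~$Z_m(\I)$ for all positive weights~$m$ if and only if~$\I$ is local.
If~$\I$ is Cambrian and all weights are~$1$, then~$Z_m(\I)$ is a translate of the Minkowski sum of the shard polytopes of the ropes of~$\I$.
\end{theorem}

The proof, given in Section~\ref{sec:removahedra}, provides an explicit Minkowski decomposition of~$Z_m(\I)$.
It establishes the two conjectures of~\cite[Sect.~6.2]{Pil} on Cambrian and coherent removahedra, which extend results of~\cite{HL, PP, APR} on the weak order.
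It also refutes the converse proposed there, since local ideals need not be coherent.

\subsection*{Cambrian lattices}

Computations on graphs with at most $6$ vertices suggested in~\cite[Sects.~5.4 \& 6.2]{Pil} that whenever all Cambrian lattices of~$D$ have the same size, their cover graphs are isomorphic, and so are the face lattices of their quotientopes.
We show in Section~\ref{sec:Cambrian} that this fails with one more vertex.

\begin{theorem}
\label{thm:Cambrian}
There is a skeletal graph on $7$ vertices without straight diamond whose Cambrian lattices all have the same number of elements, but whose Cambrian cover graphs are not all isomorphic.
\end{theorem}

\subsection*{Open problems}

Several questions of~\cite{Pil} are not solved here.
We do not address Hamiltonicity (see~\cite{CHMMM} for Hamiltonian paths), nor the description of the partial reorientations of coherent congruences.
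We also do not determine the graphs whose Cambrian lattices all have the same size, nor the ideals that are removahedral for the unit weights alone.

\section{Simplicial quotient fans of tight arrangements}
\label{sec:rankThree}

Fix a tight arrangement and a congruence~$\equiv$, and let~$d$ be the codimension of the lineality space of~$\Fan_\equiv$.
A chamber has at least~$d$ facets, with equality if and only if it is simplicial.

We recall that the lower covers of a class in the quotient are in bijection with the lower covers of its minimal element~\cite{Rea04}.
Hence each lower facet of a chamber of~$\Fan_\equiv$ contains exactly one lower facet of the minimal region in this chamber.
The dual statement holds for upper facets and the maximal region.
The next lemma transfers to quotient fans a known property of tight arrangements, see~\cite{McC, Rea16}.

\begin{lemma}
\label{lem:upperFacets}
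Let~$C$ be a chamber of~$\Fan_\equiv$.
\begin{enumerate}[(i)]
\item Any two lower facets of~$C$ meet in codimension~$2$.
\item If~$C$ has at most one lower facet, then~$C$ is simplicial.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~(i) follows from tightness applied to the minimal region in~$C$.

For~(ii), let~$R$ be the maximal region in~$C$, let~$R_1, \dots, R_k$ be its upper covers, and let~$J$ be their join.
There is nothing to prove if~$k = 0$.
By semidistributivity, the meet of~$R_i$ with the join of all other~$R_j$ is~$R$.
Hence no proper subset of~$\{R_1, \dots, R_k\}$ has join~$J$, and the crosscut theorem shows that the open interval~$(R,J)$ is homotopy equivalent to a sphere of dimension~$k-2$.
By a theorem of P.~Edelman and J.~Walker~\cite{EW}, an open interval of the poset of regions is contractible unless it comes from a facial interval, in which case it is homotopy equivalent to a sphere of dimension the rank minus~$2$.
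Therefore, $[R,J]$ is the facial interval of a face~$G$ of codimension~$k$.

The facets of~$R$ containing~$G$ are precisely its upper facets, so that their hyperplanes intersect in the linear span of~$G$.
These hyperplanes support the upper facets of~$C$, hence contain the lineality space of~$\Fan_\equiv$.
Thus~$k \le d$.
If~$k = d$, then~$G$ lies in the lineality space, hence in all facet hyperplanes of~$C$.
As~$R$ is the minimal region containing~$G$, none of them separates~$R$ from the base region, so that~$C$ has no lower facet.
In all cases, a chamber with at most one lower facet has at most~$d$ facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankThree}]
The minimal chamber is simplicial by Lemma~\ref{lem:upperFacets}\,(ii), so that (i) and (ii) are equivalent.

Consider a point~$x$ in the relative interior of a face~$G$ of codimension~$3$ of the arrangement.
Near~$x$, the fan~$\Fan_\equiv$ coincides with the quotient fan of the facial interval of~$G$ by the restriction of~$\equiv$.
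The degree of a class in this local quotient is thus the number of facets of the corresponding chamber which contain~$x$.
This shows that (ii) implies~(iii).
Conversely, each face of codimension~$3$ of a chamber contains such a point~$x$ in its relative interior.
Hence (iii) implies that each face of codimension~$3$ of a chamber lies in exactly three facets of this chamber.

Assume (iii), and suppose that some chamber is not simplicial, so that~$d \ge 3$.
Choose such a chamber~$C$ which is minimal in the quotient.
Let~$P$ be a cross section of the cone polar to~$C$.
It is a polytope of dimension~$d-1$, whose vertices correspond to the facets of~$C$, and whose $2$-faces are all triangles.

By Lemma~\ref{lem:upperFacets}, the chamber~$C$ has two lower facets, and the corresponding vertices~$p$ and~$q$ of~$P$ are adjacent.
By minimality of~$C$, each of these two facets is also a facet of a simplicial chamber.
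Hence~$p$ and~$q$ are simple vertices of~$P$, of degree~$d-1$.
Any other edge at~$p$ thus spans a $2$-face with the edge~$pq$, and this face is a triangle.
It follows that~$p$ and~$q$ have the same~$d-2$ other neighbors.
By Balinski's theorem~\cite{Bal}, the graph of~$P$ remains connected when we delete these~$d-2$ vertices.
Therefore~$P$ has only~$d$ vertices, and~$C$ is simplicial, a contradiction.
\end{proof}

To apply this criterion, we need the case of the symmetric group~$\mathfrak{S}_4$.
The result of~\cite{HM} states that the fan of an ideal of a tournament is simplicial if and only if no minimal rope outside this ideal carries both marks.
We only use the following instance.

\begin{lemma}[\cite{HM}]
\label{lem:S4}
The fan of an ideal of the tournament on~$1 < 2 < 3 < 4$ fails to be simplicial if and only if this ideal omits a rope on~$[1,4]$ with opposite marks at~$2$ and~$3$, while containing its subropes on~$[1,3]$ and~$[2,4]$.
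\end{lemma}

\begin{proof}[Proof of Corollary~\ref{coro:simplyLaced}]
The facial intervals of rank~$3$ are the cosets~$wW_J$ with~$|J| = 3$, where~$w$ has no right descent in~$J$.
If~$W_J$ is reducible, each congruence of its weak order is a product of congruences of rank at most~$2$, so that its fan is simplicial.
Otherwise, $J$ is a path~$r - s - t$, and we identify~$r,s,t$ with the simple transpositions of~$\mathfrak{S}_4$.
The cover relation~$rt = 2143 \lessdot 2413 = rts$ crosses the shard of one of the two ropes of Lemma~\ref{lem:S4}, and its two subropes correspond to~$r \lessdot rs$ and~$t \lessdot ts$.
Similarly, $srt = 3142 \lessdot 3412 = srts$ corresponds to the other rope, and its two subropes to~$s \lessdot sr$ and~$s \lessdot st$.
The criterion now follows from Theorem~\ref{thm:rankThree}.
It is preserved by joins, since a cover relation is contracted by a join of congruences if and only if it is contracted by one of them.
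\end{proof}

\section{Simple quotientopes of skeletal graphs}
\label{sec:simple}

We first describe the local fans.
Consider a point~$x \in \R^V$ which is constant on a set~$X$ of $4$ vertices, and whose other coordinates are distinct from each other and from this constant.
The walls of~$\Fan_\I$ near~$x$ come from the ropes of~$\I$ with both endpoints in~$X$, whose marks outside~$X$ agree with the position of the corresponding coordinates of~$x$.
When~$X$ lies on a directed path of~$T$, their traces on~$X$ form an ideal of the tournament on~$X$, to which Lemma~\ref{lem:S4} applies.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Assume first that (b) fails for a marked path on~$[u,v]$.
Let~$X$ consist of~$u$, $v$ and two interior vertices with opposite marks, and choose~$x$ in agreement with the other marks.
By Lemma~\ref{lem:S4}, the fan~$\Fan_\I$ is not simplicial near~$x$.

Assume next that (a) fails.
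Up to reversing all arcs and exchanging the two marks, $\I$ contains two hinges~$a \to b \to c$ and~$a \to b \to c'$ in which~$b$ is down.
Take~$X = \{a,b,c,c'\}$.
As~$c$ and~$c'$ are not adjacent, no wall near~$x$ meets the open cone defined by~$x_b < x_c < x_a$ and~$x_b < x_{c'} < x_a$.
Its four facets lie in the shards of the two hinges and of their subropes~$b \to c$ and~$b \to c'$.
It is thus a chamber of the local fan, and it is not simplicial.

\medskip
Conversely, assume that~$\Fan_\I$ is not simplicial.
By Theorem~\ref{thm:rankThree}, there is a local chamber~$C$ with at least four facets at a generic point~$x$ of a face of codimension~$3$ of the graphical arrangement.
The local fan is a product over the level sets of~$x$, and fans of dimension at most~$2$ are simplicial.
Hence the only non-trivial level set of~$x$ is a set~$X$ of $4$ vertices.

Suppose that~$X = \{w_1, w_2, w_3, w_4\}$ lies in this order on a directed path of~$T$.
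Lemma~\ref{lem:S4} provides a marked path on~$[w_1, w_4]$ which is not in~$\I$, has opposite marks at~$w_2$ and~$w_3$, and whose restrictions to~$[w_1, w_3]$ and~$[w_2, w_4]$ are in~$\I$.
Any minimal subpath not in~$\I$ contains~$w_2$ and~$w_3$ in its interior, and thus violates~(b).

Suppose now that~$X$ lies on no directed path of~$T$.
The facets of~$C$ are the cover relations of a poset on~$X$, so they form a triangle-free graph with at least four edges, hence a $4$-cycle.
Since~$D$ is chordal, $X$ induces a diamond, which must be a fork.
By symmetry, we can assume that it consists of an arc~$(a,b)$ followed by two non-adjacent vertices~$c$ and~$c'$.
The chamber~$C$ then has facets in the shards of two ropes of~$\I$ on~$[a,c]$ and~$[a,c']$.

These two ropes have the same marks at their common vertices outside~$X$, as these marks are given by~$x$.
Their common subrope on~$[a,b]$ is in~$\I$, and its shard coincides with the hyperplane~$x_a = x_b$ near~$x$.
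Thus~$C$ lies on one side of this hyperplane, so that~$b$ also has the same mark in the two ropes.
Finally, the paths~$[a,c]$ and~$[a,c']$ separate at a vertex~$w$ interior to both.
The two subropes with interior vertex~$w$ violate~(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:Tamari}]
A Cambrian ideal contains exactly one rope on each arc, with marks prescribed by the vertices.
It violates~(a) if and only if~$D$ has a fork.
Indeed, two hinges as in~(a) span a fork, and conversely the last paragraph of the previous proof extracts two such hinges from any fork.
As (b) is void when all marks are down, the first statement follows.

If a Cambrian ideal violates~(b) on~$[u,v]$, then~$(u,v)$ is not an arc, and the first two and last two vertices of~$[u,v]$ induce a straight diamond.
Conversely, consider a straight diamond~$p \to a \to b \to q$, and a minimal subpath~$[u,v]$ of~$[p,q]$ whose endpoints are not adjacent.
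It contains~$a$ and~$b$ in its interior.
Hence any Cambrian ideal with opposite marks at~$a$ and~$b$ violates~(b).
\end{proof}

\section{Edge lengths and alternating functions}
\label{sec:lengths}

We recall the following classical facts~\cite{Pos, MPSSW}.
The polytopes whose normal fan coarsens the braid fan correspond to the functions~$g$ on subsets of~$V$ with~$g(\varnothing) = 0$ and all~$\ell_{uv}(S) \ge 0$.
Translations correspond to functions whose lengths all vanish.
The cone where~$x_u = x_v$ and the coordinates larger than~$x_u$ are those of~$S$ lies in the walls of the normal fan if and only if~$\ell_{uv}(S) > 0$.
Finally, for any function~$g$, distinct vertices~$u,v,w$ and~$S \subseteq V \ssm \{u,v,w\}$, we have
\begin{equation}
\label{eq:hexagon}
\ell_{uv}(S) - \ell_{uv}(S \cup w) = \ell_{wv}(S) - \ell_{wv}(S \cup u),
\end{equation}
since the left hand side is symmetric in~$u,v,w$.

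We say that~$(u,v,S)$ is \defn{supported} by~$\I$ if~$(u,v) \in A$ and~$\rho(u,v,S) \in \I$.
Let~$E_\I$ be the space of functions~$g$, up to translations, whose only non-zero lengths are at supported triples.
The deformation cone of~$\Fan_\I$ is the subset of~$E_\I$ where these lengths are non-negative.
The normal fan is exactly~$\Fan_\I$ when they are all positive.

\medskip
Our main tool is a slight extension of the shard polytopes of A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR}.
Fix an arc~$(u,v)$ and two subsets~$O$ and~$C$ of~$[u,v]$, with~$u \in O \ssm C$ and~$v \in C \ssm O$.
For~$U \subseteq V$, let~$g_{O,C}(U)$ be the largest~$k$ for which there are vertices~$o_1, c_1, \dots, o_k, c_k$, in this order along~$[u,v]$, with all~$o_i \in O \cap U$ and all~$c_i \in C \ssm U$.
For a rope~$\rho$ on~$[u,v]$, we write~$g_\rho := g_{O,C}$, where~$O$ consists of~$u$ and the down vertices, and~$C$ consists of~$v$ and the up vertices.
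This is the function of the \defn{shard polytope} of~$\rho$, and it is submodular by~\cite{PPR}.

Call an interior vertex of~$[u,v]$ \defn{active} for~$U$ if it belongs to~$O \cap U$ or to~$C \ssm U$.

\begin{lemma}
\label{lem:alternating}
The function~$g_{O,C}$ is submodular, and its lengths satisfy:
\begin{enumerate}[(i)]
\item $\ell_{ij}(S) = 0$ unless~$i,j \in [u,v]$ and no vertex strictly between them is active for~$S$,
\item $\ell_{uv}(S) = 1$ if no vertex is active for~$S$.
\end{enumerate}
In particular, the length of~$g_\rho$ at a triple is~$1$ if the rope of this triple is~$\rho$, and is~$0$ if it is not a subrope of~$\rho$.
\end{lemma}

\begin{proof}
Let~$w$ be active for~$U$.
If a pair~$(o_i, c_i)$ surrounds~$w$, we can replace one of its two elements by~$w$.
Hence~$g_{O,C}(U)$ is the sum of the values at~$U$ of the analogous functions on~$[u,w]$ and~$[w,v]$, where~$w$ is used as a vertex of~$C$ on the left and of~$O$ on the right.
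If~$w$ is strictly between~$i$ and~$j$, neither summand depends on both~$i$ and~$j$, which gives~(i).

A vertex of~$O \cap C$ is active for all~$U$.
Splitting at all such vertices and ignoring the vertices outside~$O \cup C$, we write~$g_{O,C}$ as a sum of functions of shard polytopes on subsets of~$V$.
It is therefore submodular.

Finally, if no vertex is active for~$U$, then~$g_{O,C}(U)$ is~$1$ when~$u \in U$ and~$v \notin U$, and~$0$ otherwise.
This gives~(ii).
\end{proof}

\begin{lemma}
\label{lem:extension}
Let~$(u,v)$ be an arc, let~$w \notin [u,v]$ be a common neighbor of~$u$ and~$v$, and let~$\rho^\downarrow$ and~$\rho^\uparrow$ be the down and up extensions of~$(u,v,S)$ towards~$w$.
If~$w \notin S$, the lengths~$\ell_{uv}(S)$ of~$g_{\rho^\downarrow}$ and~$g_{\rho^\uparrow}$ are~$1$ and~$0$ respectively.
If~$w \in S$, they are~$0$ and~$1$.
\end{lemma}

\begin{proof}
For~$S \subseteq U \subseteq S \cup \{u,v\}$, only the vertices~$u,v,w$ can be used in a pair~$(o_i, c_i)$.
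Writing~$\chi$ for the truth value of a condition, we thus have
\begin{align*}
g_{\rho^\downarrow}(U) & = \chi\big(\{w,u\} \cap U \ne \varnothing \text{ and } v \notin U\big), &
g_{\rho^\uparrow}(U) & = \chi\big(w \in U \text{ and } \{u,v\} \not\subseteq U\big)
\intertext{when~$w$ precedes~$u$, and}
g_{\rho^\downarrow}(U) & = \chi\big(\{u,v\} \cap U \ne \varnothing \text{ and } w \notin U\big), &
g_{\rho^\uparrow}(U) & = \chi\big(u \in U \text{ and } \{v,w\} \not\subseteq U\big)
\end{align*}
when~$w$ follows~$v$.
The statement follows by evaluating these four functions.
\end{proof}

\section{Deformation cones}
\label{sec:deformationCones}

We first show that the reduced triples suffice.

\begin{lemma}
\label{lem:reduction}
If~$g \in E_\I$ has non-negative lengths at all reduced triples, then all its lengths are non-negative.
\end{lemma}

\begin{proof}
Consider a supported triple~$(u,v,S)$, and assume by induction that all lengths are non-negative on the arcs whose path is longer than~$[u,v]$.
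Let~$w \notin [u,v]$, and write~$S_0 := S \ssm w$ and~$S_1 := S \cup w$.
If~$w$ is not a common neighbor of~$u$ and~$v$, then~\eqref{eq:hexagon} gives~$\ell_{uv}(S_0) = \ell_{uv}(S_1)$.
Otherwise, \eqref{eq:hexagon} gives
\[
\ell_{uv}(S_0) - \ell_{uv}(S_1) = \lambda^\downarrow - \lambda^\uparrow,
\]
where~$\lambda^\downarrow$ and~$\lambda^\uparrow$ are lengths at triples whose ropes are the down and up extensions towards~$w$.
They are non-negative by induction, and each vanishes if its rope is not in~$\I$.
Thus~$\ell_{uv}(S_0) \le \ell_{uv}(S_1)$ if the down extension is not in~$\I$, and~$\ell_{uv}(S_1) \le \ell_{uv}(S_0)$ if the up extension is not in~$\I$.
In other words, we can enforce the condition on~$w$ in the definition of reduced triples without increasing~$\ell_{uv}(S)$.

The extensions towards~$w$ only depend on the vertices of~$S$ which are closer to~$[u,v]$ than~$w$ in the tree~$T$.
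Treating all vertices~$w$ by increasing distance from~$[u,v]$, we thus reach a reduced triple~$(u,v,S')$ with~$\ell_{uv}(S) \ge \ell_{uv}(S') \ge 0$.
\end{proof}

The next lemma separates two reduced triples with the same rope.

\begin{lemma}
\label{lem:separation}
If~$(u,v,S)$ and~$(u,v,S')$ are distinct reduced triples with the same rope, then there is~$\sigma \in \I$ such that~$g_\sigma$ has length~$0$ at the first and~$1$ at the second.
\end{lemma}

\begin{proof}
Let~$w$ be a vertex of the symmetric difference of~$S$ and~$S'$ at minimal distance from~$[u,v]$.
The two triples have the same extensions towards~$w$.
Since they are both reduced and disagree at~$w$, both extensions are in~$\I$.
By Lemma~\ref{lem:extension}, one of them has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deformationCone}]
By Lemma~\ref{lem:alternating}, the functions~$g_\rho$ for~$\rho \in \I$ belong to the deformation cone.
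They are linearly independent, since their lengths are triangular for the subrope order.
Conversely, choose one triple for each rope of~$\I$, and assume that~$g \in E_\I$ has length zero at all these triples.
If all lengths vanish on the arcs whose path is longer than~$[u,v]$, then~\eqref{eq:hexagon} shows that~$\ell_{uv}(S)$ only depends on~$\rho(u,v,S)$, so that it vanishes too.
By induction, $g$ is a translation.
Hence both~$E_\I$ and the deformation cone have dimension~$|\I|$.

By Lemma~\ref{lem:reduction}, the reduced triples define the deformation cone in~$E_\I$.
To see that they define distinct facets, fix a reduced triple~$t$ with rope~$\rho$.
We construct~$f \in E_\I$ whose length is zero at~$t$ and positive at all other reduced triples.
Let~$f_1 := \sum_{\sigma \in \I} g_\sigma$, and let~$\kappa$ be its length at~$t$.
Let~$f_2$ be the sum of the functions~$g_\sigma$, for~$\sigma \in \I$, whose length at~$t$ is zero.
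Set
\[
f := f_1 - \kappa \, g_\rho + M f_2
\]
for a large number~$M$.
Its length at~$t$ is zero.
Consider another reduced triple~$t'$, with rope~$\rho'$.
\begin{itemize}
\item If~$\rho'$ is not a subrope of~$\rho$, then~$g_\rho$ has length zero at~$t'$, while~$f_1$ has positive length.
\item If~$\rho'$ is a proper subrope of~$\rho$, then~$g_{\rho'}$ is a summand of~$f_2$, so~$f_2$ has positive length at~$t'$.
\item If~$\rho' = \rho$, then~$f_2$ has positive length at~$t'$ by Lemma~\ref{lem:separation}.
\end{itemize}
In all cases, $f$ has positive length at~$t'$ when~$M$ is large enough.

Finally, each rope of~$\I$ has at least one reduced triple, so the cone is simplicial if and only if each has exactly one.
If a rope has two reduced triples, the proof of Lemma~\ref{lem:separation} gives two ropes of~$\I$ which differ only by the mark of one vertex.
They contain two hinges with the same property.
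Conversely, if both hinges on~$a \to b \to c$ are in~$\I$, then the arc~$(b,c)$ has a reduced triple with~$a \in S$ and another with~$a \notin S$.
\end{proof}

\begin{example}
If~$\I$ contains all ropes, the facets correspond to the pairs formed by an arc and a subset of the common neighbors of its endpoints, as in~\cite{PPP}.
If~$\I$ is contained in a Cambrian ideal, the deformation cone is simplicial, even when the quotientopes are not simple.
\end{example}

\section{Removahedra}
\label{sec:removahedra}

Assume in this section that~$\I$ contains all arcs of~$T$.
Each ray of~$\Fan_\I$ is spanned by the characteristic vector~$\one_U$ of a proper non-empty subset~$U$ of~$V$.
The function~$g_m$ of the zonotope~$Z_m$ sends~$U$ to the total weight of the arcs meeting~$U$.
The polyhedron~$Z_m(\I)$ is defined by~$\sum_{w \in V} x_w = g_m(V)$ and by the inequalities~$\sum_{w \in U} x_w \le g_m(U)$ for the rays~$\one_U$ of~$\Fan_\I$.

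A \defn{gap} of~$U$ is a rope whose endpoints are in~$U$ and whose interior vertices are outside~$U$ and down, or whose endpoints are outside~$U$ and whose interior vertices are in~$U$ and up.
The gaps are carried by the arcs of the transitive reductions of the subgraphs induced by~$U$ and by~$V \ssm U$.
They thus form a forest.
The following description of the rays was observed in~\cite[Sect.~6.1]{Pil}, following~\cite{APR}.
We include a proof.

\begin{lemma}
\label{lem:rays}
The vector~$\one_U$ spans a ray of~$\Fan_\I$ if and only if~$U$ and~$V \ssm U$ induce connected subgraphs of~$D$ and all gaps of~$U$ belong to~$\I$.
\end{lemma}

\begin{proof}
The linear span of the smallest cone of~$\Fan_\I$ containing~$\one_U$ is defined by the equations~$x_i = x_j$, where~$i$ and~$j$ are the endpoints of a rope of~$\I$ whose shard contains~$\one_U$.
All gaps have shards containing~$\one_U$.
Conversely, any rope whose shard contains~$\one_U$ is a concatenation of subropes which are gaps.
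Hence this span is defined by the equations of the gaps which belong to~$\I$.
As the gaps form a forest, the span is generated by~$\one_U$ and~$\one_V$ if and only if this forest has exactly two components and all gaps belong to~$\I$.
\end{proof}

We now replace each segment of the zonotope by a polytope adapted to~$\I$.
For an arc~$a = (u,v)$, each interior vertex~$w$ of~$[u,v]$ is the interior vertex of two hinges contained in~$[u,v]$, one down and one up.
Let~$O$ consist of~$u$ and the vertices~$w$ whose up hinge is not in~$\I$.
Let~$C$ consist of~$v$ and the vertices~$w$ whose down hinge is not in~$\I$.
We denote by~$Q_a$ the polytope of the submodular function~$g_{O,C}$, translated by~$e_v$.

\begin{proposition}
\label{prop:Minkowski}
If~$\I$ is local, then~$Z_m(\I) = \sum_{a \in A} m_a Q_a$, and its normal fan is~$\Fan_\I$.
\end{proposition}

\begin{proof}
Fix~$a = (u,v)$.
An interior vertex~$w$ is active for~$S$ exactly when its hinge, marked according to~$S$, is not in~$\I$.
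Since~$\I$ is local, Lemma~\ref{lem:alternating}\,(i) shows that~$Q_a$ has non-zero lengths only at supported triples.
By Lemma~\ref{lem:alternating}\,(ii), its length is~$1$ at each supported triple on the arc~$a$.
Hence the normal fan of~$\sum_a m_a Q_a$ is~$\Fan_\I$.

It remains to check that~$Q_a$ and the segment~$[e_u, e_v]$ have the same maximum in the direction of each ray~$\one_U$ of~$\Fan_\I$.
Consider~$o \in O \cap U$ followed by~$c \in C \ssm U$ along~$[u,v]$.
No vertex of~$U$ follows~$c$ on this path.
Indeed, $c$ would otherwise be a down vertex of a gap of~$U$, which is in~$\I$ by Lemma~\ref{lem:rays}, contradicting~$c \in C$.
Similarly, no vertex outside~$U$ precedes~$o$.
Therefore~$u \in U$, $v \notin U$, and no second pair can be added to~$(o,c)$.
We conclude that~$g_{O,C}(U)$ is~$1$ if~$u \in U$ and~$v \notin U$, and is~$0$ otherwise.
After translation by~$e_v$, the maximum is~$1$ if~$U$ meets~$\{u,v\}$ and~$0$ otherwise, as for the segment.
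The same holds for~$U = V$.
\end{proof}

\begin{proposition}
\label{prop:converse}
If~$\I$ is not local, there are positive weights~$m$ such that~$\Fan_\I$ is not the normal fan of~$Z_m(\I)$.
\end{proposition}

\begin{proof}
There is a rope~$\rho \notin \I$, with at least two interior vertices, whose proper subropes are all in~$\I$.
Let~$[u,v]$ be its path, $S$ its set of up vertices, and~$w$ and~$w'$ its first and last interior vertices.

Deleting the arcs of~$[u,v]$ from~$T$ leaves one subtree~$T_i$ for each~$i \in [u,v]$.
For~$U \subseteq [u,v]$, let~$\hat U$ be the union of the vertex sets of the~$T_i$ for~$i \in U$.
For a submodular function~$g$, the function~$\hat g(U) := g(\hat U)$ is submodular on the subsets of~$[u,v]$.
By telescoping, its length at~$(i,j,U)$ is a sum of lengths of~$g$ at triples~$(i',j',U')$, one for each~$i' \in T_i$ and~$j' \in T_j$, where~$U'$ agrees with~$\hat U$ outside~$T_i \cup T_j$.
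For~$g_m$, this length is the total weight~$\hat m_{ij}$ of the arcs between~$T_i$ and~$T_j$.
We choose the weight of~$(u,v)$ so large that~$\hat m_{uv} > \hat m_{ww'}$.

Suppose that~$Z_m(\I)$ has normal fan~$\Fan_\I$, and let~$g$ be its function.
We make two observations.
\begin{itemize}
\item The length of~$\hat g$ at~$(u,v,S)$ is zero. Indeed, all ropes appearing in the telescoping sum contain~$\rho$ as a subrope, and thus are not in~$\I$.
\item If all gaps of~$U$ in the tournament~$[u,v]$ are proper subropes of~$\rho$, then~$\hat g(U) = \hat g_m(U)$. This is clear if~$U$ is empty or all of~$[u,v]$. Otherwise, $\hat U$ and its complement are connected, and each gap of~$\hat U$ is an arc of~$T$ or a gap of~$U$. Hence~$\one_{\hat U}$ spans a ray by Lemma~\ref{lem:rays}.
\end{itemize}

If~$\rho$ carries both marks, the second observation applies to the four sets~$S$, $S \cup u$, $S \cup v$ and~$S \cup u \cup v$.
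The length of~$\hat g$ at~$(u,v,S)$ is then~$\hat m_{uv} > 0$, contradicting the first observation.

Otherwise, we can assume by central symmetry that all marks of~$\rho$ are down, so that~$S = \varnothing$.
The second observation applies to the sets~$\varnothing$, $\{u\}$, $\{v\}$, $\{u,v,w\}$, $\{u,v,w'\}$ and~$\{u,v,w,w'\}$.
The first observation then gives~$\hat g(\{u,v\}) = \hat g_m(\{u,v\}) + \hat m_{uv}$.
Therefore, the length of~$\hat g$ at~$(w,w',\{u,v\})$ is~$\hat m_{ww'} - \hat m_{uv} < 0$, contradicting submodularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removahedra}]
The equivalence follows from Propositions~\ref{prop:Minkowski} and~\ref{prop:converse}.
If~$\I$ is Cambrian, then~$Q_a$ is by definition a translate of the shard polytope of the only rope of~$\I$ on the arc~$a$.
\end{proof}

\begin{example}
Let~$D$ be the transitive closure of the tree with arcs~$a \to b$, $b \to c$ and~$b \to c'$, and let~$\I$ contain all ropes except the up hinge on~$[a,c]$.
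This ideal is local, so that it is realized by deleting facets of the graphical zonotope.
It is not coherent, since it contains the up hinge on~$[a,c']$.
\end{example}

\begin{example}
For the Tamari lattice, $Q_{(u,v)}$ is the simplex spanned by the vectors~$e_w$ for~$w \in [u,v]$, and we recover the associahedron of~\cite{Pil}.
Consider a chamber, and the poset on~$V$ given by the inequalities valid on it.
The coordinate~$w$ of the corresponding vertex is the number of arcs~$(u,v)$ for which~$w$ is the greatest element of~$[u,v]$ in this poset.
For a tournament, this is J.-L.~Loday's formula~\cite{Lod} up to translation.
\end{example}

\section{Cambrian lattices with different cover graphs}
\label{sec:Cambrian}

Assume that~$D$ is the transitive closure of a tree oriented away from its root~$r$.
It is skeletal and has no straight diamond.
Fix a Cambrian ideal, that is, a mark for each vertex.

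We first describe the chambers of its fan by successive insertions.
For a generic point~$x$, define a \defn{list}~$L(v)$ of vertices, ordered by increasing coordinates, as follows.
We set~$L(r) := (r)$.
If~$v$ has parent~$p$, then~$L(v)$ consists of~$v$ together with the vertices of~$L(p)$ above~$v$ if~$v$ is down, and below~$v$ if~$v$ is up.
By induction, $u \in L(p)$ exactly when all interior vertices of~$[u,v]$ lie on the side of~$x_u$ prescribed by their mark.
Hence the walls met when we vary~$x_v$ alone, among those between~$v$ and its ancestors, are given by~$x_v = x_u$ for~$u \in L(p)$.
A chamber is therefore the choice, for each~$v \ne r$, of one of the intervals cut out by the list of the parent of~$v$.

If~$L(p)$ has~$k$ elements, the~$k+1$ choices for~$v$ give lists~$L(v)$ of sizes~$1, \dots, k+1$, each exactly once, whatever the mark of~$v$.
It follows by induction on the tree that the number of chambers does not depend on the marks.

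The facets of a chamber are the cover relations of the poset generated by these choices.
Inserting~$v$ in an unbounded interval adds one cover relation.
Inserting~$v$ between two consecutive vertices~$u$ and~$u'$ of a list adds two cover relations, and destroys the cover relation between~$u$ and~$u'$ if it is still present.
The degree of a chamber is thus~$|V|-1$, plus one for each insertion in a pair that has already received an insertion.

\begin{proof}[Proof of Theorem~\ref{thm:Cambrian}]
Consider the transitive closure of the tree with arcs
\[
r \to a, \qquad a \to b, \qquad b \to c, \qquad c \to d, \qquad c \to d', \qquad a \to e.
\]
We have just seen that all its Cambrian lattices have the same size.
We mark~$a$ and~$b$ down, and compare the two possible marks of~$c$.

The only possible bounded interval for~$e$ is the pair~$(a,r)$.
Along the path~$b \to c \to d$, a pair which receives an insertion is no longer consecutive in the later lists, and the same holds along~$b \to c \to d'$.
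Hence all degrees are at most~$8$, and a chamber has degree~$8$ if and only if
\begin{itemize}
\item $e$ and at least one of~$b,c,d,d'$ are inserted in the pair~$(a,r)$, and
\item $d$ and~$d'$ are inserted in the same bounded interval.
\end{itemize}
The first condition forces~$a < e < r$, and either~$a < b < r$ with~$L(b) = (b,r)$, or~$b < a$ with~$L(b) = (b,a,r)$.
Here we write~$u < v$ for~$x_u < x_v$.
Going through the positions of~$c$, we find six chambers of degree~$8$ for each mark of~$c$.
They are listed below, where we omit~$e$ and~$d'$.

Crossing a facet that involves~$e$, $d$ or~$d'$ breaks one of the two conditions above.
Each of these chambers has exactly two other facets.
We indicate for each of them the adjacent chamber if it has degree~$8$, and a dash otherwise.
\[
\begin{array}{c|l|l|l}
\multicolumn{4}{c}{c \text{ down}} \\[2pt]
1 & a<b<r, \; c<d<b & a=b : - & b=r : - \\
2 & a<b<d<r, \; c<b & a=b : 5 & b=c : 3 \\
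3 & a<b<c<d<r & a=b : 4 & b=c : 2 \\
4 & b<a<c<d<r & a=b : 3 & a=c : 6 \\
5 & c<b<a<d<r & a=b : 2 & b=c : 6 \\
6 & b<c<a<d<r & b=c : 5 & a=c : 4
\end{array}
\]
\[
\begin{array}{c|l|l|l}
\multicolumn{4}{c}{c \text{ up}} \\[2pt]
1 & a<b<d<c<r & a=b : 5 & c=r : 2 \\
2 & a<b<d<r<c & a=b : 6 & c=r : 1 \\
3 & a<b<r<d<c & a=b : - & b=r : - \\
4 & b<d<a<c<r & a=c : - & c=r : - \\
5 & b<a<d<c<r & a=b : 1 & c=r : 6 \\
6 & b<a<d<r<c & a=b : 2 & c=r : 5
\end{array}
\]
When~$c$ is down, the vertices of degree~$8$ induce a $5$-cycle and an isolated vertex.
When~$c$ is up, they induce a $4$-cycle and two isolated vertices.
The two cover graphs are therefore not isomorphic, and neither are the face lattices of the corresponding quotientopes.
\end{proof}

\end{document}
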